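\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\la}{\lambda}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sln}{\mathfrak{sl}_N}

\begin{document}

\title[Absence of factorisation in higher rank]
{Absence of finite factorisation for correlation functions
of the $SU(N)$ chain, $N\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In spin chains of rank one, the expectation values of local operators are
polynomials in two functions of at most two spectral parameters. We prove
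that this phenomenon has no analogue in higher rank. For the $SU(N)$ chain
with $N\ge3$, consider the expectation values of operators on $n$ adjacent
sites, either in eigenstates of periodic chains or in infinite volume with
a finite Matsubara direction. We show that their Zariski closure has
dimension at least $1.46^n$ for large $n$. Hence they cannot be expressed
through finitely many functions of a bounded number of spectral parameters.
The last statement holds even for permutation operators alone.
\end{abstract}

\maketitle

\section{Introduction}

Consider the $SU(N)$ spin chain
\begin{equation}\label{Ham}
H=\sum_x P_{x,x+1},
\end{equation}
where $P$ is the permutation on $\C^N\otimes\C^N$. For $N=2$ this is the
Heisenberg chain, and its correlation functions \emph{factorise}. Boos and
Korepin \cite{BK} noticed that the multiple integrals for the ground state
reduce to products of single ones. This was proved in \cite{BJMST}, and
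explained for the XXZ chain by a fermionic basis of local operators
\cite{HGSII}.

The general form of the phenomenon was found by Jimbo, Miwa and Smirnov
\cite{JMS}. They attach to the infinite XXZ chain a finite Matsubara chain
with arbitrary spins and inhomogeneities. This defines a functional
$Z^\kappa$ on quasi-local operators. On the fermionic basis its values are
\begin{equation}\label{JMS}
\prod_p 2\rho(\zeta_p^0)\cdot
\det\bigl(\omega(\zeta_j^+,\zeta_{j'}^-)\bigr)_{j,j'} .
\end{equation}
The Matsubara data enter only through the two functions $\rho$ and $\omega$.
So the exponentially many expectation values on $n$ sites are universal
polynomials in $O(n^2)$ numbers. For applications to eigenstates of finite
rings see \cite{DGHK,Poz}.

Whether there is such a structure for $N\ge3$ has remained an open
question. Martin and Smirnov \cite{MS} pointed out difficulties with the
method of separated variables in higher rank. Boos, Hutsalyuk and Nirov
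\cite{BHN} and Ribeiro and Kl\"umper \cite{RK} computed the $SU(3)$ ground
state correlations on up to three sites. They met a function of three
variables which does not appear to reduce to two-point functions.
Expansions of mean values in the density of particles for nested models
were studied in \cite{HPP}. These results leave room for a formula like
\eqref{JMS} with a few more functions, say of at most $N$ variables. As far
as we know, no result in the literature proves or excludes such a formula.

We exclude it by counting parameters. Let $\cE_n$ be the Zariski closure of
the set of $n$-site reduced density matrices of Bethe eigenstates of
\eqref{Ham}, on rings of all lengths. Let $\cV_n$ be the analogous closure
for the infinite volume functionals with a finite Matsubara direction. We
shall prove that, for $N\ge3$,
\begin{equation}\label{main}
\dim\cV_n\ \ge\ \dim\cE_n\ \ge\ d_n,\qquad
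d_n=\max_{1\le r\le n/3}\binom{n-2r}{r}-1 .
\end{equation}
Taking $r=\lfloor n/5\rfloor$ and using $(27/4)^{1/5}>1.46$, we find
$d_n\ge1.46^n$ for large $n$. The ambient space has dimension $N^{2n}$, so
the growth is exactly exponential. The bound persists when generic spectral
parameters are attached to the $n$ sites. On the other hand, $A$ functions
of $K$ spectral parameters supply at most $An^K$ numbers. Thus no formula
of the type \eqref{JMS} exists, whatever functions one allows.

The setting which we take from \cite{JMS} is that of a finite Matsubara chain
with free data. Di Francesco and
Smirnov \cite{DFS} used this freedom to compute the coefficients of
factorised formulae in rank one. A periodic chain is a
special Matsubara chain, and this relates $\cE_n$ to $\cV_n$. Further, the
second level of the nested Bethe Ansatz is a chain of rank one,
whose inhomogeneities are the first level roots. When both chains are long,
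the roots of both levels become free parameters and can be continued to
complex values. The expectation values then have poles, and the most
singular terms come from connected clusters of roots. In rank one the only
such clusters are strings, one for each size. In higher rank, strings can
be joined by second level roots in exponentially many ways. We show that
these clusters give independent directions.

Like \eqref{JMS}, our result concerns formulae which hold for all data. It
says nothing about arithmetic relations in one particular state, such as
the antiferromagnetic ground state.

Here is the plan of the paper. Section 2 contains the definitions of the
functionals and of the varieties $\cV_n$, $\cE_n$. In Section 3 we recall
the Bethe vectors, prove that $\cE_n\subset\cV_n$, and state two algebraic
lemmas. In Section 4 we pass to the limit in which the roots become free.
The clusters are constructed in Section 5. The main theorem is proved in
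Section 6. The two algebraic lemmas are proved in Appendices A and B, and
the part of the theorem concerning permutations in Appendix C.

\section{Definition of the functionals}

Let $V=\C^N$, $N\ge3$. We call its basis vectors the colours $1,\dots,N$.
The Matsubara chain has sites $\bm=1,\dots,L$, each carrying a copy of $V$.
Its data are an invertible twist
$\kappa=\mathrm{diag}(\kappa_1,\dots,\kappa_N)$ and inhomogeneities
$\tau_1,\dots,\tau_L$. With $R(u)=u-\ii P$, set
$$
T_{a,\bM}(u)=\kappa_aR_{a,L}(u-\tau_L)\cdots R_{a,1}(u-\tau_1),
\qquad t(u)=\Tr_aT_{a,\bM}(u).
$$
The operators $t(u)$ commute. Let $\Pi$ be a projection of rank one onto a
common eigenvector, with eigenvalue $\Lambda(u)$. For
$\xi=(\xi_1,\dots,\xi_n)$ with all $\Lambda(\xi_j)\ne0$, define a
functional on $\End(V^{\otimes n})$ by
\begin{equation}\label{defZ}
Z_\xi\{X\}=
\frac{\Tr_\bM\Bigl(\Pi\ \Tr_{[1,n]}\bigl(T_{1,\bM}(\xi_1)\cdots
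T_{n,\bM}(\xi_n)X\bigr)\Bigr)}{\Lambda(\xi_1)\cdots\Lambda(\xi_n)} .
\end{equation}
Two cases are of interest.

\emph{Dominant data.} Here $\Lambda(0)$ is a simple eigenvalue of $t(0)$,
strictly larger in modulus than all the others, and $\Pi$ is its spectral
projection. Then \eqref{defZ} is the normalised partition function on an
infinite cylinder with $X$ inserted. The spectral parameters are $\xi_j$ on
$[1,n]$ and $0$ on all other sites of the space chain. This is the $\sln$
version of the functional of \cite{JMS}, without disorder field. We denote
by $\cV_n(\xi)$ the Zariski closure in $\End(V^{\otimes n})^*$ of the set of
these functionals, over all $L$ and all dominant data. Admitting other
representations in the Matsubara direction could only enlarge this variety.

\emph{Eigenstates of a ring.} Here $\kappa=1$, $\tau=0$, $L\ge n$, and
$\Pi=|\Phi\rangle\langle\Phi|$ for a common unit eigenvector $\Phi$. Such a
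vector is an eigenstate of \eqref{Ham} on the ring of length $L$. The
operator $t(0)$ is a non-zero multiple of the shift, and
$\Tr_a(T_{a,\bM}(0)Y_a)=Y_1t(0)$ for $Y\in\End(V)$. As in the solution of
the quantum inverse problem \cite{GK,MT}, it follows that
\begin{equation}\label{ring}
Z_0\{X\}=\langle\Phi|X_{[1,n]}|\Phi\rangle .
\end{equation}
We denote by $\cE_n(\xi)$ the Zariski closure of the set of these
functionals, where $\Phi$ runs over the \emph{regular} Bethe vectors
defined in the next section. A lower bound for this smaller family is also
a lower bound for the family of all eigenstates.

We write $\cV_n=\cV_n(0)$ and $\cE_n=\cE_n(0)$. A statement holds for
\emph{generic} $\xi$ if it holds outside a countable union of algebraic
hypersurfaces.

\section{Bethe vectors}

For inhomogeneities $\theta=(\theta_1,\dots,\theta_n)$ put
$$
f(u)=\frac{u+\ii}{u},\qquad
g_x(u|\theta)=\prod_{y<x}\bigl(u-\theta_y+\tfrac\ii2\bigr)
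\prod_{y>x}\bigl(u-\theta_y-\tfrac\ii2\bigr).
$$
The off-shell Bethe vector of rank one, $b(u|\theta)\in(\C^2)^{\otimes n}$,
has components
\begin{equation}\label{b}
b_x(u|\theta)=\sum_{\sigma\in S_k}\prod_{j<j'}
f(u_{\sigma(j)}-u_{\sigma(j')})\prod_{j=1}^kg_{x_j}(u_{\sigma(j)}|\theta).
\end{equation}
Here $u=(u_1,\dots,u_k)$, and $x=\{x_1<\dots<x_k\}\subset[1,n]$ is the set
of flipped spins. The components are polynomials, symmetric in $u$. They
satisfy the standard exchange relation
\begin{equation}\label{exch}
b(u|\dots,\theta_{y+1},\theta_y,\dots)=
\frac{(\theta_y-\theta_{y+1})P_{y,y+1}-\ii}{\theta_y-\theta_{y+1}-\ii}\
b(u|\dots,\theta_y,\theta_{y+1},\dots).
\end{equation}
The operator on the right is the identity on symmetric tensors, and it is
unitary for real $\theta$.

We need only the eigenstates of the ring which contain the colours $1,2,3$.
They depend on roots $\la_1,\dots,\la_M$ and $v_1,\dots,v_m$. Let
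$x_1<\dots<x_M$ be the sites of colour different from $1$. Let
$Y\subset[1,M]$, $|Y|=m$, be the set of those $j$ for which $x_j$ has
colour $3$. Up to normalisation, the corresponding component is
\begin{equation}\label{Phi}
\Phi_{x,Y}=\sum_{\sigma\in S_M}\prod_{j<j'}
f(\la_{\sigma(j)}-\la_{\sigma(j')})\prod_{j=1}^Mg_{x_j}(\la_{\sigma(j)}|0)\
b_Y(v|\la_{\sigma(1)},\dots,\la_{\sigma(M)}).
\end{equation}
The Bethe equations are
\begin{align}
\Bigl(\frac{\la_j+\ii/2}{\la_j-\ii/2}\Bigr)^L
&=\prod_{j'\ne j}\frac{\la_j-\la_{j'}+\ii}{\la_j-\la_{j'}-\ii}
\prod_{s}\frac{\la_j-v_s-\ii/2}{\la_j-v_s+\ii/2},\label{BE1}\\
\prod_j\frac{v_s-\la_j+\ii/2}{v_s-\la_j-\ii/2}
&=\prod_{s'\ne s}\frac{v_s-v_{s'}+\ii}{v_s-v_{s'}-\ii}.\label{BE2}
\end{align}
We call $\Phi$ \emph{regular} if the roots of each level are real and
distinct, they solve \eqref{BE1}, \eqref{BE2} with non-zero Jacobian, and
$\Phi\ne0$. For each $L$ there are finitely many regular vectors.

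We use the following facts from the nested Bethe Ansatz
\cite{Suth,KR,MTV,TV}. A regular $\Phi$ is an eigenvector of $t(u)$ and a
highest weight vector for $\sln$. For general data, the left hand side of
\eqref{BE1} becomes the corresponding product over the $\tau_\bm$, and both
equations acquire constant factors which are ratios of the $\kappa_a$. The
associated Bethe vector is again an eigenvector of $t(u)$, and it depends
continuously on the roots and the data.

\begin{lem}\label{transfer}
For every $\xi$ we have $\cE_n(\xi)\subset\cV_n(\xi)$.
\end{lem}

\begin{proof}
Fix $L$. Choose $\kappa_1,\dots,\kappa_N$ to be the vertices of a strictly
convex polygon in $\C$, with $\Tr\,\kappa\ne0$. Put
$\tau_\bm=\ii/(\epsilon c_\bm)$ with $\epsilon>0$. Then
$$
t(0)\prod_\bm(-\tau_\bm)^{-1}
=\Tr\,\kappa+\epsilon\sum_\bm c_\bm\kappa^{(\bm)}+O(\epsilon^2),
$$
where $\kappa^{(\bm)}$ is $\kappa$ acting on the site $\bm$. For $c$
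outside a finite union of hyperplanes, the $N^L$ numbers
$\sum_\bm c_\bm\kappa_{a_\bm}$ are distinct. So for small $\epsilon$ the
spectrum is simple, and the eigenvalues are labelled by the colourings
$(a_\bm)$.

Let $U$ be the set of all data for which $t(0)$ has simple spectrum. It is
Zariski open and non-empty, hence connected. The eigenvalues define an
unramified covering of $U$. Every connected component of this covering
contains a sheet labelled by some colouring $(a_\bm)$. The complement of
the hyperplanes is connected, so we can move $c$ within it, keeping
$\epsilon$ small and the label fixed. By convexity we can reach a point
where, for each $\bm$, the function
$a\mapsto\mathrm{Re}\,(c_\bm\kappa_a/\Tr\,\kappa)$ has a strict maximum at
$a_\bm$. There our eigenvalue is dominant. Thus every component contains an
open set of dominant data. By analytic continuation, a polynomial which
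vanishes on $\cV_n(\xi)$ vanishes on \eqref{defZ} for every spectral
projection over $U$, wherever \eqref{defZ} is defined.

Now let $\Phi$ be regular. By the implicit function theorem it deforms to
an eigenvector $\Phi(\kappa,\tau)$ for data near $(1,0)$. Take $\tau$ real
and $\kappa$ unitary. Then $t(0)$ is normal, because its adjoint is
proportional to $\Tr_aT_{a,\bM}(0)^{-1}$, a transfer matrix with the dual
auxiliary space. Such data are Zariski dense, so those lying in $U$
accumulate at $(1,0)$. For them the spectral projection is the orthogonal
projection onto $\Phi(\kappa,\tau)$. Passing to the limit proves the lemma.
\end{proof}

The next two lemmas concern rank one only.

\begin{lem}\label{basis}
Let $\mathrm{Re}\,c\ne0$. The vectors $b(c+\ii S\,|\,0)$, where $S$ runs
over the $k$-element subsets of $[1,n]$, form a basis of the subspace of
$(\C^2)^{\otimes n}$ with $k$ flipped spins.
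\end{lem}

Lemma \ref{basis} is proved in Appendix A.

\begin{lem}\label{sum}
For $v=(v_1,\dots,v_l)$ and $\theta=(\theta_1,\dots,\theta_k)$ set
$$
W(v|\theta)=\sum_{|Y|=l}b_Y(v|\theta),\qquad
a_\pm(u)=\prod_{y=1}^k\bigl(u-\theta_y\pm\tfrac\ii2\bigr).
$$
Then
\begin{equation}\label{W}
W(v|\theta)=\ii^{-l}\sum_{T\subset[1,l]}(-1)^{l-|T|}
\prod_{s\in T}a_+(v_s)\prod_{s'\notin T}a_-(v_{s'})
\prod_{s\in T,\,s'\notin T}f(v_{s'}-v_s).
\end{equation}
\end{lem}

This is a known formula for the partial domain wall partition function
\cite{Kos,FW}. Appendix B gives a short proof in our conventions.

\section{The dilute limit}

For a polynomial $F$, let $F^*$ be the polynomial with complex conjugate
coefficients. Write $u_S=(u_j)_{j\in S}$. Define the rational function
\begin{equation}\label{K}
K_{x,x'}(u|\theta)=
\frac{b_x(u|\theta)\,b^*_{x'}(u|\theta)}
{\prod_{j,y}\bigl((u_j-\theta_y)^2+\frac14\bigr)}
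\prod_{j<j'}\frac{(u_j-u_{j'})^2}{(u_j-u_{j'})^2+1}.
\end{equation}
It is continuous for real arguments, and vanishes when two of the $u_j$
coincide.

We begin with an estimate which applies to both levels of the nesting. Fix
real numbers $\theta_1,\dots,\theta_n$, called the window, and real numbers
$\vartheta_1,\dots,\vartheta_p$, called the cell. Consider chains whose
inhomogeneities are the window, then $Q+O(1)$ copies of the cell, then
$O(1)$ further entries of the cell. Here $Q\to\infty$. Put
$$
z(u)=\prod_{y=1}^p\frac{u-\vartheta_y+\ii/2}{u-\vartheta_y-\ii/2},\qquad
\nu(u)=\sum_{y=1}^p\frac1{(u-\vartheta_y)^2+\frac14}.
$$
Let $u_1,\dots,u_M$ be real numbers depending on $Q$, which converge to
points where $z$ takes $M$ distinct values. Let $\chi_\sigma$,
$\sigma\in S_M$, be unit vectors in a Hilbert space, possibly depending on
$Q$. Define $\Psi_x$ by the sum \eqref{b} for the whole chain, with the
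term labelled by $\sigma$ multiplied by $\chi_\sigma$. Put
$\|\Psi\|^2=\sum_x\|\Psi_x\|^2$.

\begin{lem}\label{dilute}
Let $A$ be a fixed bounded operator. Suppose that $A\chi_\sigma$ is
unchanged when $\sigma(1),\dots,\sigma(k)$ are permuted, and that
$E_S=\|A\chi_\sigma\|^2$ depends only on the set
$S=\{\sigma(1),\dots,\sigma(k)\}$. Then $\Psi\ne0$ for large $Q$. For
$k$-element subsets $x,x'$ of the window,
\begin{equation}\label{dil}
\frac{Q^k}{\|\Psi\|^2}\sum_y\langle A\Psi_{x'\cup y},A\Psi_{x\cup y}\rangle
=\sum_{|S|=k}\frac{E_S\,K_{x,x'}(u_S|\theta)}{\prod_{j\in S}\nu(u_j)}+o(1),
\end{equation}
where $y$ runs over the $(M-k)$-element sets of sites outside the window.
\end{lem}

\begin{proof}
Divide $g_x(u)$ by the product of $u-\theta_y-\ii/2$ over all sites of the
chain, and call the result $\phi(u;x)$. This changes $\Psi$ by a scalar. We
have $|\phi(u;x)|^{-2}=(u-\theta_x)^2+\frac14$, and
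$\phi(u;x+p)=z(u)\phi(u;x)$ in the periodic part of the chain. For
injective maps $\sigma,\sigma':[1,M']\to[1,M]$ it follows that
\begin{equation}\label{orth}
\sum_{y_1<\dots<y_{M'}}\prod_{j=1}^{M'}\phi(u_{\sigma(j)};y_j)
\overline{\phi(u_{\sigma'(j)};y_j)}
=\delta_{\sigma,\sigma'}\frac{Q^{M'}}{M'!}\prod_{j=1}^{M'}\nu(u_{\sigma(j)})
+O(Q^{M'-1}).
\end{equation}
Indeed, if $\sigma(j)\ne\sigma'(j)$, the sum over $y_j$ is a geometric
progression whose ratio is unimodular and stays away from $1$. Hence it is
bounded. If $\sigma=\sigma'$, the summand is a product of periodic
functions. Including or omitting a bounded number of sites affects only the
error term.

The modulus $F$ of $\prod_{j<j'}f(u_{\sigma(j)}-u_{\sigma(j')})$ does not
depend on $\sigma$. So \eqref{orth} with $M'=M$ gives
$$
\|\Psi\|^2=Q^MF^2\prod_{j=1}^M\nu(u_j)\,(1+o(1)).
$$
In the sum on the left of \eqref{dil} use \eqref{orth} with $M'=M-k$. The
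leading terms come from pairs $\sigma,\sigma'$ which agree on $[k+1,M]$.
They have the same set $S$, and
$\langle A\chi_{\sigma'},A\chi_\sigma\rangle=E_S$. The factors $f$ which
involve a root outside $S$ are the same for $\sigma$ and $\sigma'$. They
contribute $F^2\prod_{j<j'\in S}|f(u_j-u_{j'})|^{-2}$. Together with the
sums over the two orderings of $S$, this gives $F^2K_{x,x'}(u_S|\theta)$.
The sum over the orderings of the complement of $S$ cancels the factor
$(M-k)!$ in \eqref{orth}. Dividing by $\|\Psi\|^2$ we obtain \eqref{dil}.
\end{proof}

Now fix $1\le l\le k\le n$. For a $k$-element set $x\subset[1,n]$, let
$|x\rangle\in V^{\otimes n}$ be the sum of all basis vectors which have
colour $1$ outside $x$, colour $3$ at $l$ sites of $x$, and colour $2$ at
the other sites of $x$. To a functional $Z$ attach the matrix
$$
\pi(Z)_{x,x'}=Z\bigl\{|x'\rangle\langle x|\bigr\}.
$$
Let $\cC$ be the Zariski closure of the cone $\C\cdot\pi(\cE_n)$. It is
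closed in the usual topology, and
\begin{equation}\label{cone}
\dim\cC\le\dim\cE_n+1 .
\end{equation}
For $\la=(\la_1,\dots,\la_k)$ and $v=(v_1,\dots,v_l)$ introduce the matrix
\begin{equation}\label{cK}
\cK(\la,v)=K(\la|0)\sum_{|Y|=|Y'|=l}K_{Y,Y'}(v|\la).
\end{equation}

\begin{lem}\label{free}
Let $\la_1,\dots,\la_p$, $v_1,\dots,v_{p'}$ and the weights
$w_1,\dots,w_p$, $w'_1,\dots,w'_{p'}$ be complex numbers such that no
denominator below vanishes. Then $\cC$ contains the matrix
\begin{equation}\label{weighted}
\sum_{|S|=k}\ \sum_{|T|=l}\ \prod_{j\in S}w_j\prod_{s\in T}w'_s\
\cK(\la_S,v_T).
\end{equation}
\end{lem}

\begin{proof}
We may assume $p\ge k$ and $p'\ge l$.

\noindent{\bf Step 1.}
Call real numbers $\la_1,\dots,\la_M$, $v_1,\dots,v_m$ \emph{admissible} if
the $v_s$ are distinct, solve \eqref{BE2} with non-zero Jacobian in $v$,
and $b(v|\la)\ne0$. We take $M\ge k$ and $m\ge l$. Set
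$$
\chi_\sigma=b(v|\la_{\sigma(1)},\dots,\la_{\sigma(M)})\big/\|b(v|\la)\|.
$$
Let $A$ pair the first $k$ tensor factors with the sum of all basis vectors
having $l$ flipped spins. This covector is symmetric. So by \eqref{exch}
the $\chi_\sigma$ are unit vectors which satisfy the hypotheses of Lemma
\ref{dilute}. With the corresponding numbers $E_S$, we claim that
\begin{equation}\label{G}
G=\sum_{|S|=k}E_S\prod_{j\in S}\bigl(\la_j^2+\tfrac14\bigr)\,K(\la_S|0)\in\cC .
\end{equation}

Near the given point, \eqref{BE2} defines a smooth real function $v(\la)$.
The matrix $G$ is continuous in $\la$, so we may assume that the $\la_j$
are distinct. After substituting $v(\la)$, equations \eqref{BE1} read
$$
\arg\frac{\la_j+\ii/2}{\la_j-\ii/2}=\frac{2\pi I_j+h_j(\la)}{L},
$$
with integers $I_j$ and smooth real functions $h_j$ independent of $L$. The
left hand side has non-zero derivative. Choose $I_j$ so that $2\pi I_j/L$
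tends to its value at the given $\la_j$. By the implicit function theorem
there are real solutions which converge to the given point as $L\to\infty$.
The Jacobian of the full system is non-zero for large $L$, since its
$\la$-block is $L$ times an invertible diagonal matrix plus $O(1)$, its
$v$-block is invertible, and the other blocks are bounded.

Apply Lemma \ref{dilute} to \eqref{Phi}, with all inhomogeneities zero, a
cell of one site, and $Q=L$. It shows that $\Phi$ is regular for large $L$.
By \eqref{ring} it also shows that $L^k\pi(Z_0)\to G$. This proves
\eqref{G}.

\noindent{\bf Step 2.}
Take distinct real $\la_1,\dots,\la_p$ and positive integers
$\alpha_1,\dots,\alpha_p$. Let the cell contain $\la_j$ with multiplicity
$\alpha_j$, and let $z$, $\nu$ be the corresponding functions. In Step 1
use the list in which $\la_j$ is repeated $Q\alpha_j$ times.

Choose real $v_1,\dots,v_m$ at which $z$ takes distinct values. The left
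hand side of \eqref{BE2} is $z(v_s)^Q$, and $|(\arg z)'|=\nu>0$. The
argument of Step 1 gives real solutions of \eqref{BE2} with non-zero
Jacobian, which converge to the chosen $v_s$ as $Q\to\infty$. By Lemma
\ref{dilute} their Bethe vectors do not vanish, so they are admissible.

In \eqref{G}, the subsets which contain a repeated value contribute zero.
For $S\subset[1,p]$ there are $Q^k\prod_{j\in S}\alpha_j$ subsets with the
values $\la_S$, and they all have the same number $E_S$. To compute it,
place $\la_S$ first and order the other inhomogeneities periodically, which
\eqref{exch} allows. Apply Lemma \ref{dilute} with window $\la_S$, roots
$v$, $\chi_\sigma=1$, $A=1$, and $l$ in place of $k$. Summing \eqref{dil}
over both subsets of the window gives
$$
Q^lE_S\longrightarrow\sum_{|T|=l}\ \prod_{s\in T}\nu(v_s)^{-1}
\sum_{Y,Y'}K_{Y,Y'}(v_T|\la_S).
$$
Hence $Q^{l-k}G$ converges to \eqref{weighted} with
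$w_j=\alpha_j(\la_j^2+\frac14)$ and $w'_s=1/\nu(v_s)$. So this matrix lies
in $\cC$.

\noindent{\bf Step 3.}
The last matrix is continuous in $v\in\mathbb{R}^m$, so it lies in $\cC$
for all real $v$. Let the $v_s$ merge into $p'$ points with multiplicities
$\beta_1,\dots,\beta_{p'}$. Since $\cK$ vanishes at coinciding arguments,
we obtain \eqref{weighted} with $w'_s=\beta_s/\nu(v_s)$.

The $\beta_s$ are arbitrary positive integers, and $\cC$ is Zariski closed.
Therefore all complex $w'$ are allowed. Varying the integers $\alpha_j$ at
fixed $w'$, we get all complex $w$. Finally, \eqref{weighted} is rational
in $\la$ and $v$, so the assertion extends from real to complex roots.
\end{proof}

\section{Clusters of roots}

By \eqref{K} and \eqref{cK},
\begin{equation}\label{explicit}
\cK_{x,x'}(\la,v)=b_x(\la|0)\,b^*_{x'}(\la|0)\,W(v|\la)\,W^*(v|\la)\,
\mathfrak{m}(\la,v),
\end{equation}
where
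$$
\mathfrak{m}(\la,v)=
\frac{\displaystyle\prod_{j<j'}\frac{(\la_j-\la_{j'})^2}{(\la_j-\la_{j'})^2+1}
\ \prod_{s<s'}\frac{(v_s-v_{s'})^2}{(v_s-v_{s'})^2+1}}
{\displaystyle\prod_j\bigl(\la_j^2+\tfrac14\bigr)^n\
\prod_{j,s}\bigl((\la_j-v_s)^2+\tfrac14\bigr)} .
$$
The first four factors in \eqref{explicit} are polynomials. Join two roots
by an \emph{edge} if they belong to the same level and differ by $\pm\ii$,
or belong to different levels and differ by $\pm\ii/2$. Apart from
$\la_j=\pm\ii/2$, the poles of $\mathfrak{m}$ correspond to the edges.

Fix $1\le r\le n/3$, and put $k=n-r$, $l=2r$. A \emph{pattern} is an
$r$-element set $\Gamma\subset[2,n-1]$ whose elements differ from each
other by at least $3$. There are $\binom{n-2r}{r}$ patterns. The
\emph{cluster} with pattern $\Gamma$ and centre $c$ consists of the roots
\begin{equation}\label{cluster}
\la^\Gamma=\{c+\ii j:\ j\in[1,n]\setminus\Gamma\},\qquad
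v^\Gamma=\{c+\ii(h\pm\tfrac12):\ h\in\Gamma\}.
\end{equation}
So we make $r$ holes in a string of length $n$, and bridge each hole by two
second level roots. The edges join exactly those roots which are
consecutive in the order of imaginary parts. Hence a cluster is a path with
$k+l$ vertices and $k+l-1$ edges. The complex conjugate of a cluster is the
cluster with the reflected pattern and centre $\bar c-\ii(n+1)$.

\begin{lem}\label{nonzero}
Both $W$ and $W^*$ are non-zero at $(v^\Gamma|\la^\Gamma)$.
\end{lem}

\begin{proof}
Use \eqref{W} with $\theta=\la^\Gamma$. Let $h\in\Gamma$. Since $h\pm1$ are
not holes, $a_-$ vanishes at $c+\ii(h-\frac12)$ and $a_+$ vanishes at
$c+\ii(h+\frac12)$. Only one term survives, in which $T$ consists of the
lower root of each pair. Its factors $a_\pm$ are all of the form
$\prod_{j\notin\Gamma}\ii(h-j)\ne0$. Its factors $f$ are
$$
f\bigl(\ii(h'-h+1)\bigr)=\frac{h'-h+2}{h'-h+1},\qquad h,h'\in\Gamma .
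$$
These are finite and non-zero, because $h'=h$ or $|h'-h|\ge3$. The claim
for $W^*$ follows by applying this to the conjugate cluster.
\end{proof}

\begin{lem}\label{linear}
The cone $\cC$ contains a linear space of dimension $\binom{n-2r}{r}$.
\end{lem}

\begin{proof}
Take one cluster for each pattern, with centre $c_\Gamma$. Choose the
$c_\Gamma$ real, distinct and close to $1$. When all centres equal $1$, the
vectors $b(\la^\Gamma|0)$ are linearly independent by Lemma \ref{basis}. By
continuity they remain so for our choice. The vectors $b^*(\la^\Gamma|0)$
are non-zero, by the same lemma applied to the conjugate clusters. Hence
the matrices
$$
B^\Gamma_{x,x'}=b_x(\la^\Gamma|0)\,b^*_{x'}(\la^\Gamma|0)
$$
are linearly independent.

Multiply the imaginary parts of all roots by $1+\delta$, and apply Lemma
\ref{free} to the union of the deformed clusters. Give weight
$t_\Gamma\in\C$ to one root of the cluster $\Gamma$, and weight $1$ to its
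other roots. As $\delta\to0$, each edge produces a simple zero in the
denominator of $\mathfrak{m}$. All other factors of $\mathfrak{m}$ have
finite non-zero limits.

There are no edges between different clusters. So a set of $k+l$ roots
spans at most $k+l-2$ edges, unless it is a whole cluster. Multiply
\eqref{weighted} by $\delta^{k+l-1}$ and let $\delta\to0$. Only whole
clusters survive, and we get
$$
\sum_\Gamma t_\Gamma\gamma_\Gamma B^\Gamma\in\cC .
$$
The constants $\gamma_\Gamma$ are non-zero by Lemma \ref{nonzero}, and the
$t_\Gamma$ are arbitrary.
\end{proof}

\section{Main theorem}

To pass to generic spectral parameters we need one general remark.

\begin{lem}\label{semi}
Let $(F_\alpha)$ be a countable family of rational maps $\C^a\to\C^b$,
each regular at $0$. For generic $\xi$, the Zariski closure of
$\{F_\alpha(\xi)\}$ has dimension at least that of the closure of
$\{F_\alpha(0)\}$.
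\end{lem}

\begin{proof}
Let $h_\xi(d)$ be the rank of the matrix of values of the monomials of
degree at most $d$ at the points $F_\alpha(\xi)$. This is the affine
Hilbert function of the closure. It is eventually a polynomial in $d$,
whose degree is the dimension. For each $d$ choose a minor of size $h_0(d)$
which does not vanish at $\xi=0$. It is a non-zero rational function of
$\xi$. Away from the zeros of these minors and the poles of the $F_\alpha$,
we have $h_\xi(d)\ge h_0(d)$ for all $d$.
\end{proof}

\begin{thm}\label{thm}
Let $N\ge3$, $n\ge3$, and let $d_n$ be given by \eqref{main}.
\begin{enumerate}
\item[(i)] For $\xi=0$, and for generic $\xi\in\C^n$,
$$
\dim\cV_n(\xi)\ge\dim\cE_n(\xi)\ge d_n .
$$
\item[(ii)] For generic $\xi\in\C^{Nn}$, restrict the functionals in
$\cE_{Nn}(\xi)$, or in $\cV_{Nn}(\xi)$, to the permutations of the $Nn$
sites. The Zariski closure of the image has dimension at least $d_n-N+1$.
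\end{enumerate}
\end{thm}

\begin{proof}
The first inequality in (i) is Lemma \ref{transfer}. For $\xi=0$, the
second one follows from \eqref{cone} and Lemma \ref{linear}. There are
countably many regular Bethe vectors. For each of them $Z_\xi$ is rational
in $\xi$, and regular at $0$ because $\Lambda(0)\ne0$. So Lemma \ref{semi}
gives (i) for generic $\xi$. Part (ii) is deduced from (i) in Appendix C.
\end{proof}

\begin{cor}\label{cor}
Let $N\ge3$. There do not exist finitely many functions
$\omega_a(\zeta_1,\dots,\zeta_K)$, depending in an arbitrary way on the
Matsubara data, with the following property. For every $n$, generic
$\xi\in\C^n$ and every permutation $X$ of $n$ sites, the value $Z_\xi\{X\}$
is given, for all dominant data, by a polynomial in the numbers
$\omega_a(\xi_{j_1},\dots,\xi_{j_K})$ whose coefficients depend only on $X$
and $\xi$. The same is true with eigenstates of rings in place of dominant
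data.
\end{cor}

\begin{proof}
Suppose that $A$ such functions exist. Then the image in Theorem
\ref{thm}(ii) lies in the closure of a polynomial image of
$\C^{A(Nn)^K}$. This forces $d_n-N+1\le A(Nn)^K$, which fails for large
$n$.
\end{proof}

The proof uses only the number of quantities involved. So it also excludes
formulae which contain shifted arguments or derivatives of the $\omega_a$,
as long as the number of values used on $n$ sites is $e^{o(n)}$. In the
homogeneous chain, Theorem \ref{thm}(i) shows that any universal polynomial
formula for the $n$-site density matrix needs at least $d_n$
state-dependent quantities.

\appendix

\section{Proof of Lemma \ref{basis}}

We introduce inhomogeneities and identify a determinant by its degree and
its zeros, in the manner of Korepin and Izergin (see \cite{Ize} and
\cite[Appendix D]{JMS}). The case $k=0$ is trivial. Put $u_j=c+\ii j$, and
$$
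\Delta_{n,k}(\theta)=\det\bigl(b_x(u_S|\theta)\bigr)_{x,S},\qquad
e=\binom{n-2}{k-1},\qquad e'=\binom{n-2}{k-2}.
$$
Here $x$ and $S$ run over the $k$-element subsets of $[1,n]$. For $n=1$ the
determinant is $1$. For $n\ge2$ we shall show that
\begin{equation}\label{det}
\Delta_{n,k}(\theta)=C\prod_{y<y'}(\theta_y-\theta_{y'}-\ii)^e
\prod_{y=1}^n\prod_{j=1}^{n-1}\bigl(\theta_y-u_j-\tfrac\ii2\bigr)^{e'},
\end{equation}
where $C\ne0$ does not depend on $\theta$. At $\theta=0$ and
$\mathrm{Re}\,c\ne0$ the right hand side is non-zero, which gives the
lemma.

\noindent{\bf Step 1.}
The degree of $b_x$ in $\theta_y$ is at most $k$, and at most $k-1$ if
$y\in x$. So the degree of $\Delta_{n,k}$ in $\theta_y$ is at most
$$
k\binom nk-\binom{n-1}{k-1}=(n-1)\binom{n-1}{k-1}=(n-1)(e+e').
$$
This is the degree in $\theta_y$ of the product in \eqref{det}.

\noindent{\bf Step 2.}
On the subspace with $k$ flipped spins, the eigenvalue $-1$ of $P_{y,y+1}$
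has multiplicity $e$. So the operator in \eqref{exch} has determinant
$$
\Bigl(\frac{\theta_{y+1}-\theta_y-\ii}{\theta_y-\theta_{y+1}-\ii}\Bigr)^e .
$$
It follows that $\Delta_{n,k}/\prod_{y<y'}(\theta_y-\theta_{y'}-\ii)^e$ is
symmetric in $\theta$. A pole along $\theta_y-\theta_{y'}=\ii$ with $y<y'$
would by symmetry give a pole along $\theta_{y'}-\theta_y=\ii$. The
denominator does not vanish identically there. Hence the quotient is a
polynomial.

\noindent{\bf Step 3.}
Suppose that $j,j+1\in S$ and $\theta_y=u_j+\ii/2=u_{j+1}-\ii/2$. Then
$g_{y'}(u_j)=0$ for $y'>y$, and $g_{y'}(u_{j+1})=0$ for $y'<y$. So in a
non-zero term of \eqref{b} the root $u_j$ must precede $u_{j+1}$. Such a
term contains $f(u_j-u_{j+1})=f(-\ii)=0$. Thus the whole column $S$
vanishes. There are $e'$ such columns, so $\Delta_{n,k}$ is divisible by
$(\theta_y-u_j-\ii/2)^{e'}$. Together with Steps 1 and 2 this proves
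\eqref{det} with some constant $C$.

\noindent{\bf Step 4.}
We show by induction on $n$ that $\Delta_{n,k}$ is not identically zero.
Put $\theta_1=u_n+\ii/2$. Then $g_y(u_n)=0$ for $y>1$, so $b_x(u_S)=0$
whenever $n\in S$ and $1\notin x$. The matrix becomes block triangular. Let
$b'$ denote the Bethe vector on the sites $2,\dots,n$. The two diagonal
blocks are square, with entries
\begin{align*}
&\prod_{y>1}\bigl(u_n-\theta_y-\tfrac\ii2\bigr)
\prod_{j\in S\setminus\{n\}}f(u_n-u_j)(u_j-u_n)\cdot
b'_{x\setminus\{1\}}(u_{S\setminus\{n\}})
&&(1\in x,\ n\in S),\\
&\prod_{j\in S}(u_j-u_n)\cdot b'_x(u_S)
&&(1\notin x,\ n\notin S).
\end{align*}
The prefactors depend only on the column. They are not identically zero,
because $u_n-u_j$ is a positive multiple of $\ii$. So the specialised
determinant is a non-zero polynomial times
$\Delta_{n-1,k-1}\Delta_{n-1,k}$, where the last factor is omitted if
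$k=n$. This completes the induction, and $C\ne0$. \qed

\section{Proof of Lemma \ref{sum}}

We use induction on the number $k$ of sites, and write $W_k$, $a_\pm^{(k)}$
to show it. The sum
$$
\sum_{|T|=j}\ \prod_{s\in T,\,s'\notin T}f(v_{s'}-v_s)
$$
is symmetric in $v$, so its simple poles at $v_s=v_{s'}$ cancel. It is
bounded at infinity, hence constant, and equals $\binom lj$. For $k=0$ the
right hand side of \eqref{W} is therefore $\delta_{l,0}$, as required.

Put $w=\theta_k+\ii/2$. Separating the terms in which the last site is
flipped, we get from \eqref{b}
$$
\frac{W_k(v)}{\prod_s(v_s-w)}=W_{k-1}(v)+\sum_{s}
\frac{a_+^{(k-1)}(v_s)}{v_s-w}\prod_{s'\ne s}f(v_{s'}-v_s)\
W_{k-1}(v\setminus v_s).
$$
Substitute \eqref{W} for $W_{k-1}$, and collect the terms in which the
roots carrying $a_+^{(k-1)}$ form a given set $T$. Their sum is the term
$T$ of $W_{k-1}(v)$ multiplied by
$$
1+\sum_{s\in T}\frac{\ii}{v_s-w}\prod_{s'\in T\setminus\{s\}}f(v_{s'}-v_s)
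=\prod_{s\in T}f(v_s-w).
$$
This equality is the partial fraction expansion in $w$. Multiplying by
$\prod_s(v_s-w)$ turns $a_\pm^{(k-1)}$ into $a_\pm^{(k)}$, which gives
\eqref{W} for $W_k$. \qed

\section{Proof of Theorem \ref{thm}(ii)}

By Lemma \ref{transfer} it is enough to treat $\cE_{Nn}(\xi)$. By
Schur--Weyl duality the permutations span the $\sln$-invariant operators.
Put $q=(N-1)n$, and write the spectral parameters as
$(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_q)$. We consider the regular vectors
with $L\ge Nn$. This discards only finitely many points of $\cE_n$, so the
closure of their $n$-site density matrices still has dimension at least
$d_n$.

\noindent{\bf Step 1.}
As $\eta\to\infty$ we have $t(\eta)/\Lambda(\eta)\to1$. For traceless
$Y\in\End(V)$,
$$
\frac{\eta\,\Tr_a\bigl(T_{a,\bM}(\eta)Y_a\bigr)}{\Lambda(\eta)}
\longrightarrow-\frac{\ii}{N}\sum_\bm Y_\bm .
$$
Split each of the last $q$ factors $\End(V)$ into its scalar and traceless
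parts, and multiply the traceless part of the $j$-th one by $\eta_j$. This
is an invertible linear map which preserves the invariant operators. After
it, $Z$ is a rational function of $(\xi,1/\eta)$, regular at the origin.

Let $U_{\le q}$ be the part of degree at most $q$ of the enveloping algebra
$U(\sln)$, acting on the whole ring. By \eqref{ring}, the value of our
functional at the origin is linearly equivalent to the collection $I(\Phi)$
of expectation values in $\Phi$ of all invariant elements of
$\End(V^{\otimes n})\otimes U_{\le q}$. By Lemma \ref{semi} it remains to
show that the closure of $\{I(\Phi)\}$ has dimension at least $d_n-N+1$.

\noindent{\bf Step 2.}
We use a theorem of Kostant \cite{Kostant}. For a finite-dimensional
irreducible $\sln$-module $E$, the equivariant maps $E\to U(\sln)$ form a
finitely generated module over the centre. Generators can be chosen with
values in degree at most the height of the highest weight of $E$.

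Decompose $\End(V^{\otimes n})$ into irreducible summands. For each summand
$E$ this height is at most $(N-1)n=q$, and the same holds for $E^*$. Choose
generators $\varphi_j:E\to U_{\le q}$ and $\varphi'_{j'}:E^*\to U_{\le q}$,
and dual bases $e_\alpha$, $e^\alpha$ of $E$, $E^*$.

Let $\mu\in\C^{N-1}$ be the weight of $\Phi$. Let $V_\mu$ be the
irreducible module generated by $\Phi$, and $\Pi_\mu$ the orthogonal
projection onto it. The map $U(\sln)\to\End(V_\mu)$ is onto, and the centre
acts by scalars. So the $\varphi_j$ span the equivariant maps
$E\to\End(V_\mu)$, and likewise for the $\varphi'_{j'}$. In particular
there are numbers $c_j$ such that
$\Pi_\mu e\Pi_\mu=\sum_jc_j\varphi_j(e)$ on $V_\mu$, for all $e\in E$.
Consequently
\begin{align*}
\langle\Phi|e|\Phi\rangle&=\sum_jc_j\,h_j(e;\mu),\\
\Bigl\langle\Phi\Bigm|\sum_\alpha e_\alpha\varphi'_{j'}(e^\alpha)
\Bigm|\Phi\Bigr\rangle&=\sum_jc_j\,G_{j,j'}(\mu).
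\end{align*}
Here $h_j(e;\mu)$ is the diagonal matrix element of $\varphi_j(e)$ on the
highest weight vector, and $G_{j,j'}(\mu)$ is the eigenvalue of the central
element $\sum_\alpha\varphi_j(e_\alpha)\varphi'_{j'}(e^\alpha)$. Both are
polynomials in $\mu$. The left hand side of the second line is a component
of $I(\Phi)$.

The trace form on $\End(V_\mu)$ is non-degenerate. So any row vector $c'$
with $c'G(\mu)=0$ has $\sum_jc'_j\varphi_j=0$ on $V_\mu$, and hence
$\sum_jc'_jh_j(e;\mu)=0$. Thus $\mu$ and $I(\Phi)$ determine
$\langle\Phi|e|\Phi\rangle$. By Cramer's rule they do so through one of
finitely many rational formulae, according to which minors of $G(\mu)$
vanish.

This holds for every summand $E$. Hence the $n$-site density matrices lie
in finitely many rational images of the set of pairs $(\mu,I(\Phi))$. It
follows that $d_n\le(N-1)+\dim\overline{\{I(\Phi)\}}$, as required. \qed

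\end{document}
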